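\documentclass[11pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Up}{\Upsilon}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title{Ahlfors problem for polynomials by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Eichinger--Yuditskii asymptotics in the Ahlfors
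problem for an interval, a circular arc and the half-axis. The upper estimate
comes from the maximum principle and the Poisson formula, the lower one from an
explicit trial function. No information on the extremal polynomials is used.
The same argument gives asymptotics for finite systems of intervals or arcs at
every point of the complement.

Bibliography: 12~titles.
\end{abstract}

\maketitle

\section{Introduction}

Since Chebyshev, sharp constants in uniform approximation have usually been found
by describing the extremal polynomial first. For real problems alternation
supplies such a description. At a complex point it is much harder to obtain,
even for a single interval \cite{Yu99}.

Our aim is to show that the main theorem of Eichinger and Yuditskii \cite{EY}
can be proved without any description of this kind. We rely on two classical
ideas.

\begin{itemize}
\item[1.] If a polynomial $P$ of degree $n$ is bounded by $1$ on the unit circle
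$\bbT$, then
\begin{equation}\label{visser}
|P(z)|+|z^nP(1/\bar z)|\le 1+|z|^n .
\end{equation}
At $z=0$ this is Visser's inequality for the first and last coefficients
\cite{Vi45}; see \cite{RS02} for this family of estimates.
\item[2.] A Faber polynomial of an arc is, up to a small error, a sum of two
terms, one for each side of the arc. Widom used such polynomials as trial
functions \cite[\S 11]{Wid69}.
\end{itemize}

The Ahlfors problem asks how large $|h'(a)|$ can be for an analytic function in a
given domain with $|h|\le1$ and $h(a)=0$. Garabedian identified the answer with
the diagonal of the Szeg\H{o} kernel \cite{Gar49}. In the right half-plane
$\bbH=\{\Re\la>0\}$ it is $1/(a+\bar a)$. The following versions were posed in
\cite{EY}.

\begin{problem}\label{pP}
Let $E$ consist of $g+1$ disjoint non-degenerate compact intervals of $\bbR$, or
proper arcs of $\bbT$. For $z\in\bbC\setminus E$, determine the behaviour as
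$n\to\infty$ of
$$
A_n(z;E)=\sup\{|P'(z)|:\ \deg P\le n,\ \ |P|\le1\text{ on }E,\ \ P(z)=0\}.
$$
\end{problem}

\begin{problem}\label{pS}
Let $E=\bbR_+\setminus\bigcup_{j=1}^g(a_j,b_j)$, $0<a_1<b_1<\dots<b_g<\infty$.
Do the same, as $\ell\to\infty$, for the supremum $A_\ell(z;E)$ in which
polynomials are replaced by entire functions satisfying
$|F(z)|\le C(\ell')e^{\ell'\sqrt{|z|}}$ for every $\ell'>\ell$.
\end{problem}

We call a polynomial or an entire function \emph{admissible} if it has the
prescribed degree or growth and is bounded by $1$ on $E$.

\begin{theorem}[{\cite[Theorem 1.1]{EY}}]\label{main}
For $\la\in\bbH$ put
$$
\Up(\la)=\frac1{\la+\bar\la}\,
\frac{2\sqrt\la\,\overline{\sqrt\la}}{(\sqrt\la+\overline{\sqrt\la})^2}.
$$
Let $y_0>0$,
$$
z=2\frac{\la^2+1}{\la^2-1},\qquad \zeta=\frac{z-iy_0}{z+iy_0},\qquad
\la_0^2=\frac{iy_0-2}{iy_0+2},\quad \la_0\in\bbH,
$$
and let $E_T$ be the arc traced by $\zeta$ when $z$ runs over $[-2,2]$. Then
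\begin{align}
\Up(\la)&=\lim_{\ell\to\infty}e^{-\ell\Re\la}A_\ell(-\la^2;\bbR_+)\,2|\la|
\tag{S}\\
&=\lim_{n\to\infty}\left|\frac{\la-1}{\la+1}\right|^nA_n(z;[-2,2])
\left|\frac{dz}{d\la}\right|\tag{J}\\
&=\lim_{n\to\infty}\left|\frac{\la-\la_0}{\la+\bar\la_0}\right|^nA_n(\zeta;E_T)
\left|\frac{d\zeta}{d\la}\right|.\tag{T}
\end{align}
As in Problem \ref{pP}, the evaluation point is finite, that is, $\la\ne1$ in
{\rm(J)} and $\la\ne\la_0$ in {\rm(T)}.
\end{theorem}

\begin{remark}
Let us place our proof among the known ones.
\begin{itemize}
\item[(i)] \textit{Explicit extremal polynomials}. The proof in \cite{EY}
builds the extremal polynomials from conformal mappings onto combs, verifies
Kolmogorov's criterion, and passes to the limit in the Green functions of
$n$-dependent extensions of $E$. The largest \emph{value} of a polynomial
bounded on a circular arc was found asymptotically by Eichinger \cite{E17}, and
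with weights by Christiansen, Eichinger, Rubin and Zinchenko \cite{CERZ}.
Dividing out the prescribed zero turns (T) into such a weighted problem. Both of
these papers start from the explicit solution in \cite{Yu99}.

\item[(ii)] \textit{Two-sided bounds}. The closest work is that of Buchecker,
Eichinger, Rubin and Wennman \cite{BERW} on Chebyshev polynomials of an analytic
arc. Faber polynomials lead them to an extremal problem for the sum of the moduli
of the two boundary values of an analytic function. Our Lemma \ref{lahl} follows
the same argument as their solution of that problem, with a zero added. The
difficult step is to show that no polynomial does better than the trial ones.
For this they construct dual Faber polynomials and analyse discrete orthogonal
polynomials on their zeros. Here that step is the three-line Lemma \ref{lvis},
a form of \eqref{visser}. Its use for this purpose is the new point of the
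present note. It needs the reflection in a line or a circle, so it does not
reach the general arcs of \cite{BERW}.
\end{itemize}
\end{remark}

The preliminary section puts the three cases into one form and proves two
inequalities. Section \ref{s3} completes the proof of Theorem \ref{main}.
Section \ref{s4} is not needed for that theorem. There we repeat the argument
for arbitrary $g$ and obtain asymptotics in Problems \ref{pP} and \ref{pS} at all
points. In particular, this proves the finite gap theorem for real points
\cite[Theorem 3.3]{EY} without Abel--Jacobi inversion.

\section{Preliminaries}

Besides Montel's theorem we use two textbook facts. A function in
$H^\infty(\bbH)$ has non-tangential limits almost everywhere on $i\bbR$ and is
their Poisson integral, so it obeys the maximum principle
\cite[Chap.~I]{Gar07}. An entire function of exponential type at most $\ell$
with $|f|\le C$ on $i\bbR$ satisfies $|f(\la)|\le Ce^{\ell|\Re\la|}$; this is the
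Phragm\'en--Lindel\"of theorem \cite[Lecture 6]{Lev}.

\subsection{Three problems in one half-plane}
Put
$$
B(\la)=e^{-\ell\la}\ \text{ in case (S)},\qquad
B(\la)=\left(\frac{\la-p}{\la+\bar p}\right)^n\ \text{ in cases (J), (T)},
$$
where $p=1$ and $p=\la_0$, respectively. All limits refer to $\ell\to\infty$ or
$n\to\infty$, and the index is suppressed. We have $|B|=1$ on $i\bbR$. The
function $B$ in $\bbH$ and the function $1/B$ in $-\bbH$ are bounded by $1$ and
tend to zero locally uniformly.

\begin{definition}
The class $\cF(B)$ consists of all even meromorphic functions $f$ in $\bbC$ such
that $|f|\le1$ on $i\bbR$ and $Bf$ is bounded in $\bbH$.
\end{definition}

By the maximum principle, $|Bf|\le1$ in $\bbH$ for $f\in\cF(B)$. Let $x(\la)$
stand for $-\la^2$, $z$ or $\zeta$, according to the case.

\begin{lemma}\label{lclass}
$\cF(B)$ is the set of functions $F(x(\la))$ with admissible $F$.
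\end{lemma}

\begin{proof}
In each case $x$ is a linear fractional function of $\la^2$, and the closure of
$x(i\bbR)$ is $E$. So the two conditions of boundedness by $1$ agree. In case
(S), functions of $\cF(B)$ have no poles, and the growth conditions agree by the
Phragm\'en--Lindel\"of theorem. In the other two cases, boundedness of $Bf$ means
that the even function $f$ is bounded at infinity and has no poles except for
$\pm p$, of order at most $n$. Since $x(\pm p)=\infty$, this says that $f$ is a
polynomial in $x$ of degree at most $n$.
\end{proof}

From now on the evaluation point is denoted by $a\in\bbH$; note that
$B(a)\neq0$. If $f=F\circ x$ vanishes at $a$, then
$(Bf)'(a)=B(a)F'(x(a))x'(a)$. Hence each of the three expressions under the limit
sign in Theorem \ref{main} is equal to
\begin{equation}\label{upb}
\Up_B(a)=\sup\{|(Bf)'(a)|:\ f\in\cF(B),\ f(a)=0\}.
\end{equation}

\subsection{An inequality of Visser type}
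The next lemma is proved by the usual device behind \eqref{visser}, which is to
compare the zero-free function $1-cP$ with its reflection.

\begin{lemma}\label{lvis}
Let $u,v,\Theta\in H^\infty(\bbH)$ and $|u|\le1$. If $|\Theta|=1$ and
$v=\Theta\bar u$ almost everywhere on $i\bbR$, then $|u|+|v|\le1+|\Theta|$ in
$\bbH$.
\end{lemma}

\begin{proof}
For $|c|<1$ the function $(\Theta-\bar cv)/(1-cu)$ belongs to $H^\infty(\bbH)$
and has the unimodular boundary values $\Theta\,\overline{(1-cu)}/(1-cu)$.
Therefore $|c||v|-|\Theta|\le|1-cu|$ in $\bbH$. Given $\la$, choose $\arg c$ so
that $cu(\la)\ge0$, and let $|c|\to1$.
\end{proof}

Write $f^*(\la)=\overline{f(\bar\la)}$. If $f$ is even, then $f^*=\bar f$ on
$i\bbR$. So for $f\in\cF(B)$ the lemma applies to $u=Bf$, $v=B^*f^*$,
$\Theta=BB^*$, and gives
\begin{equation}\label{key}
|(Bf)(\la)|+|(Bf)(\bar\la)|\le1+|B(\la)B(\bar\la)|,\qquad\la\in\bbH.
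\end{equation}
For $B=e^{-\ell\la}$ and $f=f^*$ this is the Duffin--Schaeffer estimate
$|f(\la)|\le\cosh(\ell\Re\la)$ \cite{DS38}.

\subsection{Ahlfors problem with a two-sided bound}
Define
$$
h_a(\la)=\frac12\,\frac{\la-a}{\la+\bar a}\left(\frac{\la+a}{\la+|a|}\right)^2 .
$$

\begin{lemma}\label{lahl}
We have $|h_a'(a)|=\Up(a)$ and
\begin{equation}\label{sum1}
|h_a(it)|+|h_a(-it)|=1,\qquad t\in\bbR.
\end{equation}
If $h$ is analytic in $\bbH$, $|h(\la)|+|h(\bar\la)|\le1$ there and $h(a)=0$,
then $|h'(a)|\le\Up(a)$.
\end{lemma}

\begin{proof}
The first claim follows from $a+|a|=\sqrt a\,(\sqrt a+\overline{\sqrt a})$. Let
$P_a(t)=\frac{\Re a}{\pi|it-a|^2}$ be the Poisson kernel. By the parallelogram
law,
$$
|h_a(it)|=\frac{|it+a|^2}{2(t^2+|a|^2)}=\frac{|it+a|^2}{|it+a|^2+|it-a|^2}
=\frac{P_a(t)}{P_a(t)+P_a(-t)},
$$
which implies \eqref{sum1}. The only zero of $h_a$ in the closed half-plane,
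infinity included, is the simple zero at $a$. Thus $q=h/h_a\in H^\infty(\bbH)$,
and
\begin{align*}
\frac{|h'(a)|}{\Up(a)}=|q(a)|\le\int_\bbR|q(it)|P_a(t)\,dt
&=\int_\bbR|h(it)|\big(P_a(t)+P_a(-t)\big)\,dt\\
&=\int_\bbR\big(|h(it)|+|h(-it)|\big)P_a(t)\,dt\le1.\qedhere
\end{align*}
\end{proof}

\section{Asymptotics: simply connected case}\label{s3}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{upb} we have to show that $\Up_B(a)\to\Up(a)$.

\smallskip
\textit{Upper estimate}. Choose a sequence of indices and functions
$f\in\cF(B)$, $f(a)=0$, along which $|(Bf)'(a)|$ tends to $\limsup\Up_B(a)$.
Since $|Bf|\le1$, we may assume that $Bf\to h$ locally uniformly in $\bbH$. Then
$h(a)=0$, and $|h(\la)|+|h(\bar\la)|\le1$ by \eqref{key}. Lemma \ref{lahl} gives
$$
\limsup\Up_B(a)=|h'(a)|\le\Up(a).
$$

\textit{Lower estimate}. Let $\psi=h_a/B$. Its only possible poles in the closed
left half-plane are $-\bar a$ and $-|a|$, and their orders are at most two. Let
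$R$ be the sum of the principal parts at these poles (one term if the points
coincide). On fixed small circles around them $\psi\to0$ uniformly, so the
coefficients of $R$ tend to zero. Consequently, $R\to0$ uniformly in
$\bbH\cup i\bbR$. The function $\psi-R$ is analytic and bounded in $-\bbH$, and
tends to zero locally uniformly there (inside the small circles, by the maximum
principle). Now set
$$
f(\la)=(\psi-R)(\la)+(\psi-R)(-\la)=\psi(\la)+\e(\la).
$$
By what was just said, $\e(\la)=(\psi-R)(-\la)-R(\la)$ belongs to
$H^\infty(\bbH)$ and tends to zero locally uniformly in $\bbH$.

The function $f$ is even and meromorphic, $Bf=h_a+B\e$ is bounded in $\bbH$, and
$f(a)=\e(a)\to0$. By \eqref{sum1},
$$
|f(it)|\le|h_a(it)|+|h_a(-it)|+2\sup_{i\bbR}|R|=1+o(1).
$$
Hence $f_1=(f-\e(a))/(1+\delta)$ belongs to $\cF(B)$ for suitable $\delta\to0$,
and $f_1(a)=0$. Therefore
$$
\Up_B(a)\ge|(Bf_1)'(a)|=\frac{|h_a'(a)+B(a)\e'(a)|}{1+\delta}\to\Up(a),
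$$
and the theorem is proved.
\end{proof}

\section{To open the gaps}\label{s4}

For $g>0$ the function $B$ is multivalued, and the limiting problem depends on its
character. Both estimates survive this change.

\subsection{Characters and the limiting problem}
We write $\ell$ for $n$ as well. In Problem \ref{pP} let $V$ be the Green function
of $\bar\bbC\setminus E$ with pole at infinity. In Problem \ref{pS} let $V$ be the
Martin function: it is positive and harmonic off $E$, vanishes continuously on
$E$, and $V(z)=\Re\sqrt{-z}+O(1)$. Put $B=e^{-\ell(V+i\tilde V)}$, where
$\tilde V$ is a harmonic conjugate of $V$. An entire function $F$ with $|F|\le1$
on $E$ is admissible if and only if $BF$ is bounded. In Problem \ref{pS} this is
again the Phragm\'en--Lindel\"of theorem, because $F$ is bounded on all of
$\bbR_+$.

Fix an evaluation point $z_0$. After a linear fractional change of variable which
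keeps $z_0$ finite, $E$ becomes a union of disjoint compact intervals
$E_0,\dots,E_g\subset\bbR$. Denote by $p$ the image of infinity. In Problem
\ref{pS} we add $p$ to $E$, where it is an endpoint. Let
$\cD=\bar\bbC\setminus E$. The admissible functions are now those analytic in
$\bar\bbC\setminus\{p\}$ for which $|F|\le1$ on $E\setminus\{p\}$ and $BF$ is
bounded in $\cD$. The change of variable multiplies all derivatives at $z_0$ by
the same factor, so the results below transfer to the original variable, with
$\bar z$ read as $1/\bar z$ for arcs.

Let $z_j(w)=c_j+d_j(w+1/w)$, $d_j>0$, map $\{|w|>1\}$ onto
$\bar\bbC\setminus E_j$, and let $w_j$ be the inverse map. An analytic function in
$\cD$ with single-valued modulus gains a factor $e^{2\pi i\beta_j}$ on a circuit
around $E_j$. The product of these factors is $1$, so we may represent its
\emph{character} by a vector $\beta\in\bbR^{g+1}$ with $\sum\beta_j=0$. The
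function
$$
\phi_\beta=\prod_{j=0}^gw_j^{\beta_j}
$$
has character $\beta$. Its modulus is positive on $\bar\bbC$, jointly continuous
in $(\beta,z)$, and invariant under $z\mapsto\bar z$. Thus the bounded analytic
functions of character $\beta$ form the class
$H^\infty(\beta)=\phi_\beta H^\infty(\cD)$. The character of $B$ is denoted by
$\alpha_\ell$, and these vectors are chosen in a bounded set.

\begin{definition}
Taking suprema over $h\in H^\infty(\beta)$ with $h(z_0)=0$, we put
\begin{align*}
\cA(z_0,\beta)&=\sup\{|h'(z_0)|:\ |h(z)|\le1\text{ in }\cD\},\\
Y(z_0,\beta)&=\sup\{|h'(z_0)|:\ |h(z)|+|h(\bar z)|\le1\text{ in }\cD\}.
\end{align*}
\end{definition}

Multiplying $h$ by $\phi_\gamma/\max|\phi_\gamma|$ with small $\gamma$, we see
that $Y(z_0,\beta)$ is continuous in $\beta$.

\subsection{Asymptotics at an arbitrary point}

\begin{theorem}\label{thgap}
In Problems \ref{pP} and \ref{pS}, for every evaluation point $z_0$,
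$$
\lim_{\ell\to\infty}\big\{e^{-\ell V(z_0)}A_\ell(z_0;E)-Y(z_0,\alpha_\ell)\big\}=0 .
$$
\end{theorem}

\begin{proof}
By compactness and the continuity of $Y$, it suffices to show that
$e^{-\ell V(z_0)}A_\ell(z_0;E)\to Y(z_0,\beta)$ along any sequence on which
$\alpha_\ell\to\beta$.

\smallskip
\textit{Upper estimate}. Let $\chi:\bbH\to\cD$ be a universal covering map. Since
$1/(w_0\circ\chi)$ is bounded and non-constant, $\chi$ has non-tangential limits
different from $p$ almost everywhere. They lie in $E$, because $\chi$ is a
covering. On $E\setminus\{p\}$ we have $|B|=|B^*|=1$, and $F^*=\bar F$ for
admissible $F$. So Lemma \ref{lvis} applies to the lifts of $u=BF$, $v=B^*F^*$,
$\Theta=BB^*$, and
$$
|(BF)(z)|+|(BF)(\bar z)|\le1+e^{-\ell V(z)-\ell V(\bar z)},\qquad z\in\cD .
$$
The single-valued functions $BF/\phi_{\alpha_\ell}$ with $F(z_0)=0$ are therefore
uniformly bounded. If $k$ is any of their limit functions, then $\phi_\beta k$
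competes for $Y(z_0,\beta)$. Hence the upper limit is at most $Y(z_0,\beta)$.

\smallskip
\textit{Smoothing}. Let $\phi_\beta k$ compete for $Y(z_0,\beta)$. By Cauchy's
formula, $k=\sum k_j$ with $k_j\in H^\infty(\bar\bbC\setminus E_j)$. For $\rho>1$
put
$$
k^\rho(z)=\sum_{j=0}^gk_j\big(z_j(\rho w_j(z))\big)-C_\rho ,
$$
with the constant chosen so that $k^\rho(z_0)=0$. As $\rho\to1$, we have
$k^\rho\to k$ locally uniformly. The functions $k_i$, $i\ne j$, are analytic near
$E_j$. So $k^\rho(z_j(w))$ continues analytically across $|w|=1$, and on this
circle it equals $k(z_j(\rho w))+o(1)$ uniformly. We replace $k$ by $k^\rho$
divided by a constant close to $1$, which changes $k'(z_0)$ arbitrarily little.
Thus we may assume that each $k\circ z_j$ continues across the unit circle and
\begin{equation}\label{bd}
|\phi_\beta(x)|\big(|k(x+i0)|+|k(x-i0)|\big)\le1,\qquad x\in E .
\end{equation}

\textit{Lower estimate}. Write $\alpha=\alpha_\ell$. The function
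$\psi=\phi_\alpha k/B$ is single-valued in $\cD$. Fix $\sigma>1$ so close to $1$
that each $k\circ z_j$ continues to the annulus $1/\sigma\le|w|\le\sigma$, and the
filled ellipses $U_j=z_j(\{1\le|w|\le\sigma\})$ are disjoint and avoid $z_0$, and
also $p$ if $p\notin E$. Let $U=\bigcup U_j$.

For $1<|w|\le\sigma$, the function $\psi(z_j(w))$ is the quotient of the
single-valued functions $w^{-\alpha_j}(\phi_\alpha k)(z_j(w))$ and
$w^{-\alpha_j}B(z_j(w))$. The first continues to the annulus with a bound
independent of $\ell$. The second has no zeros and is unimodular on $|w|=1$, so it
continues by reflection. (If $p\in E_j$, the point $w=\pm1$ above $p$ is omitted.)
Hence $\psi\circ z_j$ has a continuation $\psi_j$ to the annulus, and
$\hat\psi(z):=\psi_j(1/w_j(z))$ satisfies
\begin{equation}\label{small}
|\hat\psi(z)|\le Ce^{-\ell V(\bar z)},\qquad z\in U_j\setminus E_j ,
\end{equation}
with $C$ independent of $\ell$. The sum $\psi+\hat\psi=\psi_j(w)+\psi_j(1/w)$ is
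invariant under $w\mapsto1/w$, so it is an analytic function of $z$ in
$U_j\setminus\{p\}$. Define
$$
R(z)=\frac1{2\pi i}\int_{\partial U}\frac{\hat\psi(t)\,dt}{t-z},\qquad
F=\begin{cases}\psi+\hat\psi-R&\text{inside }U,\\
\psi-R&\text{outside }U.\end{cases}
$$
Since $\hat\psi$ is analytic near $\partial U$, the Cauchy integral $R$ is bounded,
and its inner and outer boundary values differ by $\hat\psi$. So $F$ is analytic in
$\bar\bbC\setminus\{p\}$, and $BF$ is bounded in $\cD$. By \eqref{small}, $R\to0$
uniformly on $E$ and near $z_0$. Thus $F(z_0)\to0$, and $|F|\le1+o(1)$ on
$E\setminus\{p\}$ by \eqref{bd}. The function $(F-F(z_0))/(1+\delta)$ is therefore
admissible for suitable $\delta\to0$, and
$$
e^{-\ell V(z_0)}A_\ell(z_0;E)\ge
\frac{|\phi_\alpha(z_0)k'(z_0)|-|R'(z_0)|}{1+\delta}\to|(\phi_\beta k)'(z_0)| .
$$
Hence the lower limit is at least $Y(z_0,\beta)$.
\end{proof}

\begin{corollary}[{\cite[Theorem 3.3]{EY}}]\label{real}
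If $z_0$ lies on the line or circle containing $E$, then
$$
\lim_{\ell\to\infty}\Big\{e^{-\ell V(z_0)}A_\ell(z_0;E)
-\frac12\cA(z_0,\alpha_\ell)\Big\}=0 .
$$
\end{corollary}

\begin{proof}
In our variable $z_0$ is real, and we have to check that $Y=\cA/2$. If $h$
competes for $\cA$, then $h/2$ competes for $Y$. Conversely, let $\phi_\beta k$
compete for $Y$, normalized by $k'(z_0)\ge0$. Then $\phi_\beta(k+k^*)$ competes for
$\cA$, and its derivative at $z_0$ is twice as large.
\end{proof}

\begin{remark}
In \cite{EY} the derivatives in Corollary \ref{real} are taken on the universal
covering, which multiplies both terms by the same factor $|dz/d\la|$. For $g>0$,
non-real points are treated in \cite[Theorem 4.2]{EY} for generic $E$ and an open
set of characters and of points near the real axis. There the limit is expressed
through Green functions. Theorem \ref{thgap} has no such restrictions, but it
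leaves $Y$ in the form of an extremal problem.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BERW}
B.~Buchecker, B.~Eichinger, O.~Rubin, and A.~Wennman,
\emph{Chebyshev polynomials on a Jordan arc}, arXiv:2608.13445 (2026).

\bibitem{CERZ}
J.~S. Christiansen, B.~Eichinger, O.~Rubin, and M.~Zinchenko,
\emph{Weighted residual polynomials on a circular arc}, arXiv:2602.05428 (2026).

\bibitem{DS38}
R.~J. Duffin and A.~C. Schaeffer,
\emph{On some properties of functions of exponential type},
Bull. Amer. Math. Soc. \textbf{44} (1938), 236--240.

\bibitem{E17}
B.~Eichinger,
\emph{Szeg\H{o}--Widom asymptotics of Chebyshev polynomials on circular arcs},
J. Approx. Theory \textbf{217} (2017), 15--25.

\bibitem{EY}
B.~Eichinger and P.~Yuditskii, \emph{Ahlfors problem for polynomials},
Sb. Math. \textbf{209} (2018), no.~3, 320--351. Statements are numbered as in
arXiv:1612.02949.

\bibitem{Gar49}
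P.~R. Garabedian, \emph{Schwarz's lemma and the Szeg\H{o} kernel function},
Trans. Amer. Math. Soc. \textbf{67} (1949), 1--35.

\bibitem{Gar07}
J.~B. Garnett, \emph{Bounded analytic functions}, Graduate Texts in Mathematics,
vol.~236, Springer, New York, 2007.

\bibitem{Lev}
B.~Ya. Levin, \emph{Lectures on entire functions}, Translations of Mathematical
Monographs, vol.~150, Amer. Math. Soc., Providence, RI, 1996.

\bibitem{RS02}
Q.~I. Rahman and G.~Schmeisser, \emph{Analytic theory of polynomials},
Oxford University Press, Oxford, 2002.

\bibitem{Vi45}
C.~Visser, \emph{A simple proof of certain inequalities concerning polynomials},
Indag. Math. \textbf{7} (1945), 81--86.

\bibitem{Wid69}
H.~Widom, \emph{Extremal polynomials associated with a system of curves in the
complex plane}, Advances in Math. \textbf{3} (1969), 127--232.

\bibitem{Yu99}
P.~Yuditskii, \emph{A complex extremal problem of Chebyshev type},
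J. Anal. Math. \textbf{77} (1999), 207--235.

\end{thebibliography}

\end{document}
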